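\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\theoremstyle{plain}
\newtheorem{T}{Theorem}[section]
\newtheorem{TL}[T]{Lemma}
\newtheorem{Prop}[T]{Proposition}
\newtheorem{Cor}[T]{Corollary}
\theoremstyle{definition}
\newtheorem{D}[T]{Definition}
\theoremstyle{remark}
\newtheorem{Ex}[T]{Example}
\newtheorem{remark}[T]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\lam}{\lambda_{-1}}
\newcommand{\Lad}{\mathbf{Lad}}
\newcommand{\Lin}{\mathbf{Lin}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\rk}{rk}

\title{The excess formula in coherent form}
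\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eriksson lifted the excess formula to Deligne's virtual category, modulo signs, for projective local complete intersection morphisms of noetherian stacks with the resolution property. We lift it to $K$-theory spectra, with all higher compatibilities for base change and composition, and prove that the lift is unique up to contractible choice. The result covers all proper quasi-smooth morphisms of arbitrary derived algebraic stacks. In the virtual category it gives an excess isomorphism with no sign ambiguity, characterized by base change, composition and normalization.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Direct images in $K$-theory commute with base change only up to an Euler class. Given a Cartesian square
\begin{equation}\label{square}
\vcenter{\xymatrix{X\ar[r]^{g'}\ar[d]_{f'} & Y\ar[d]^f\\ X'\ar[r]^g & Y'}}
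\end{equation}
of suitable schemes, with $f$ and $f'$ projective local complete intersection (lci) morphisms and with excess bundle $E$, one has
\[
f'_*\bigl(\lam(E)\otimes g'^*x\bigr)=g^*f_*x
\]
in $K_0(X')$ \cite[Chapter VI]{FL}. Deligne's program \cite{De} asks that such identities be replaced by canonical isomorphisms. For the excess formula this was done by Eriksson \cite[Theorem 4.1]{Er}. He works with projective lci morphisms of noetherian stacks with the resolution property, and with the virtual category, the fundamental groupoid of $K$-theory. There he constructs an isomorphism compatible with base change and composition, and characterizes it. His theorem holds modulo signs, and he suggests that a signed multiplicativity isomorphism for $\lam$ should make it possible to restore them \cite[Example 1]{Er}.

Our main result, Theorem \ref{main}, restores the signs and replaces the virtual category by the whole $K$-theory spectrum. It needs no noetherian, resolution or projectivity hypothesis. The formula is compatible with base change and composition to all orders, and the space of such coherent formulas is contractible. For this last statement one does not even have to prescribe the Euler class, which is forced along with the homotopies.

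There are several earlier refinements of the formula. Thomason \cite[Th\'eor\`eme 3.1]{Th} proved it for the higher $K$-groups of schemes, by a computation of Tor sheaves in the style of \cite{SGA6}. Khan \cite{Kh1} constructed a canonical homotopy for quasi-smooth closed immersions of derived Artin stacks. His paper does not treat composition or uniqueness. For the related Gysin maps of motivic homotopy theory, Tang \cite{Ta} proves functoriality in excess squares of closed immersions and compatibility with a single composition. D\'eglise, Feld and Jin \cite{DFJ} obtain higher coherences for Gysin maps in the $\mathbb A^1$-invariant setting, which does not contain the $K$-theory of singular schemes.

Eriksson and Khan deform $f$ and $f'$ to their normal cones. This requires closed immersions, and produces extra components at infinity. We deform instead the map $j$ from $X$ to the derived fibre product $X'\times_{Y'}Y$. The normal cone of $j$ is infinitesimal, so the deformation is already proper over $X'\times\PP^1$ and $f$ never has to be factored. This gives a rigidity theorem (Theorem \ref{rigid}), from which both uniqueness and the higher coherences follow. The description of the deformation as a Weil restriction is taken from \cite{He,HKR}. The associated filtration is Quillen's derived adic filtration, which Kato and Saito \cite{KS} also use for excess intersections.

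Uniqueness on a large category does not imply uniqueness on a smaller one. We therefore prove separately that the signed isomorphism is unique on Eriksson's classical squares. One normalization must be added to his list, see Remark \ref{sharp}. We do not know whether uniqueness persists if one allows non-projective morphisms but forbids derived stacks.

Sections 2 and 3 fix the language and construct an explicit homotopy. The main theorem is stated in Section 4 and proved in Sections 5--7. The deformation is constructed in the appendix.

\section{Preliminaries and conventions}

A \emph{stack} is a derived algebraic stack over a fixed scheme $S$, with no finiteness condition. Fibre products and functors are derived unless we say otherwise, and the grading is homological. Vector bundles have bounded rank. We enlarge the universe when necessary. For a connective complex $N$ on $X$ we put $\VV_X(N)=\Spec\Sym N$, with projection $p$.

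We write $K(X)$ for the connective $K$-theory spectrum of $\Perf(X)$, and $V(X)$ for the fundamental groupoid of $\Omega^\infty K(X)$. For a classical noetherian stack with affine diagonal and the resolution property, vector bundles and perfect complexes have the same $K$-theory \cite[\S3]{KR}. In that case $V(X)$ is Deligne's virtual category of vector bundles.

\begin{D}
A morphism $f:Y\to Y'$ is \emph{admissible} if, for every $\Spec A\to Y'$, the functor $\Gamma(Y_A,-)$ from quasi-coherent complexes to $A$-modules preserves colimits and perfect complexes.
\end{D}

Preservation of colimits gives the projection formula over $A$, and hence base change along any $A\to A'$. So for admissible $f$, the functor $f_*$ preserves perfect complexes and satisfies the base change and projection formulas. Admissible morphisms are stable under composition and base change. Direct images arise by passing to right adjoints, so they are coherently compatible with both \cite[Corollary 4.7.4.18]{HA}.

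A representable proper morphism which is locally almost of finite presentation and of finite Tor-amplitude is admissible \cite[Corollary 3.4.2.2 and Theorem 6.1.3.2]{SAG}. This includes all representable proper lci or quasi-smooth morphisms. See \cite[\S1]{Kh2} for non-representable examples.

Let $\mathcal A$ be a stable $\infty$-category. By Waldhausen's additivity theorem, the functor sending a finite graded object of $\mathcal A$ to the associated split filtration is an equivalence on $K$-theory. On split filtrations, the underlying object agrees with the sum of the graded pieces. This identification therefore extends uniquely to a homotopy between the two induced maps from the $K$-theory of finite filtrations to $K(\mathcal A)$. We call it the \emph{additivity homotopy}. It is natural in $\mathcal A$, linear for tensor actions on $\mathcal A$, and tautological on split filtrations.

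\begin{TL}\label{P1}
The restrictions $0^*,\infty^*:K(Z\times\PP^1)\to K(Z)$ are homotopic, naturally in $Z$.
\end{TL}
\begin{proof}
For $a=0$ and $a=\infty$ there is a cofibre sequence of exact functors $\mathrm{pr}_*(-\otimes\cO(-1))\to\mathrm{pr}_*\to a^*$. Its first two terms do not depend on $a$. Apply additivity.
\end{proof}

\begin{D}
A morphism $j:X\to W$ is a \emph{thickening} if it is an isomorphism on classical truncations and $E=L_j[-2]$ is a vector bundle. We call $E$ its \emph{excess bundle}.

A commutative square \eqref{square} is an \emph{excess square} if $f$ and $f'$ are admissible and $j:X\to W=X'\times_{Y'}Y$ is a thickening. A morphism of excess squares $\tilde\cE\to\cE$ is \emph{transverse} if the faces $\tilde f\to f$ and $\tilde f'\to f'$ of the cube are Cartesian.
\end{D}

Thickenings are stable under base change and composition. For a transverse morphism, $\tilde j$ is the base change of $j$ along $\tilde X'\to X'$.

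\begin{Ex}\label{classical}
Suppose \eqref{square} consists of classical stacks, is Cartesian in the classical sense, and has $f,f'$ representable, proper and lci. Then $X$ is the truncation of $W$, so $L_j$ is $2$-connective. As the cofibre of $g'^*L_f\to L_{f'}$, it is also perfect of Tor-amplitude at most $2$. Thus we have an excess square. If $f$ is a regular immersion, $E$ is the kernel of the map of conormal bundles. Transverse morphisms of such squares are the Tor-independent base changes of \cite{Er}. The squares of \cite{Kh1} are excess squares as well.

We call the square \emph{classical projective} if moreover all morphisms are representable, $f$ is projective, and the stacks are noetherian with affine diagonal and the resolution property. This is the setting of \cite{Er}, apart from the condition on the diagonal.
\end{Ex}

For a vector bundle $E$ we define $\lam(E)$ to be the perfect complex
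\[
\lam(E)=\Sym(E[1])=\bigoplus_i(\Lambda^iE)[i].
\]
Using this complex in place of an alternating sum is what removes the choices of sign.

\section{An explicit excess homotopy}\label{explicit}

Proposition \ref{deform} attaches to a thickening $j:X\to W$ a finite filtration $F^\bullet(j)$ of $\cO_W$. It commutes with base change and has graded pieces $j_*\Sym^n(E[1])$.

\begin{TL}\label{adm}
Let $j:X\to W$ be a thickening.
\begin{enumerate}
\item[(i)] A morphism $h:W\to Z$ is admissible if $hj$ is.
\item[(ii)] A morphism $Z\to W$ is admissible if $Z\times_WX\to X$ is.
\end{enumerate}
In particular, a square \eqref{square} in which $j$ and $g$ are thickenings and $f'$ is admissible is an excess square.
\end{TL}
\begin{proof}
For (i), the functor $N\mapsto h_*N$ has a finite filtration with graded pieces $(hj)_*(\Sym^n(E[1])\otimes j^*N)$. The same is true after any base change.

For (ii), we may take $W=\Spec A$ and $X=\Spec A'$. Then $\Gamma(Z,N)$ has a finite filtration with graded pieces $\Gamma(Z_{A'},N_{A'})\otimes_{A'}\Sym^n(E[1])$. So $\Gamma(Z,-)$ preserves colimits. If $N$ is perfect, then $\Gamma(Z,N)$ is bounded below and $\Gamma(Z,N)\otimes_AA'=\Gamma(Z_{A'},N_{A'})$ is perfect. Since $\pi_0A=\pi_0A'$, the module $\Gamma(Z,N)$ is perfect \cite[Proposition 2.7.3.2]{SAG}.
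\end{proof}

Let $\cE$ be an excess square and $h:W\to X'$ the projection. For $x\in\Perf(Y)$, the complex $g^*f_*x=h_*(x|_W)$ has the finite filtration $h_*(F^\bullet(j)\otimes x|_W)$. Its graded pieces are the perfect complexes $f'_*(\Sym^n(E[1])\otimes g'^*x)$.

\begin{D}
The \emph{excess homotopy}
\[
\Psi_\cE:\ f'_*\bigl(\lam(E)\otimes g'^*(-)\bigr)\simeq g^*f_*(-),
\]
between maps of spectra $K(Y)\to K(X')$, is the additivity homotopy of this filtration.
\end{D}

\begin{Ex}\label{split}
An admissible $f':X\to X'$ and a vector bundle $E$ on $X$ define the \emph{split square} $\sigma(f',E)$. It has $Y=\VV_X(E[1])$, $Y'=X'$, $g=\id$, and $g'$ the zero section. For $x=p^*y$, both sides of the formula are the complex $f'_*(\lam(E)\otimes y)$. We call the resulting homotopy \emph{tautological}. The filtration is split in this case by Proposition \ref{deform}(3), so $\Psi$ is the tautological homotopy.
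\end{Ex}

\begin{Ex}\label{whitney}
Let $0\to E'\to E\to E''\to0$ be an exact sequence of vector bundles on $X$. The map $\iota:\VV_X(E''[1])\to\VV_X(E[1])$ is a base change of the zero section of $\VV_X(E'[1])$, so it is a thickening. Then $p_*F^\bullet(\iota)$ is a filtration of $\lam(E)$ with associated graded $\lam(E')\otimes\lam(E'')$. Additivity gives the \emph{Whitney homotopy}
\[
\lam(E)\otimes-\ \simeq\ \lam(E')\otimes\lam(E'')\otimes-.
\]
For $E=E'\oplus E''$ it is induced by the usual isomorphism of symmetric algebras, so it is commutative.

If $X$ is classical, the filtration induced on $\Lambda^kE$ is the one by the images of $\Lambda^nE'\otimes\Lambda^{k-n}E$. Modulo signs we therefore recover the isomorphism of \cite[Example 1]{Er}.
\end{Ex}

\section{Formulation of the main theorem}

A \emph{ladder} of length $n\ge0$ is a morphism of chains
\[
(g_i):(X_0\to\dots\to X_n)\longrightarrow(Y_0\to\dots\to Y_n)
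\]
whose $n$ squares are excess squares, the chains being the vertical maps. For $i\le k$ put $W_{ik}=Y_i\times_{Y_k}X_k$, and let $j_{ik}:X_i\to W_{ik}$ be the natural map.

For $i\le k\le l$, the map $j_{il}$ is the composite of $j_{ik}$ with the base change $W_{ik}\to W_{il}$ of $j_{kl}$. Hence every $j_{ik}$ is a thickening, and the excess bundles fit into exact sequences
\begin{equation}\label{exact}
0\to E_{kl}|_{X_i}\to E_{il}\to E_{ik}\to0.
\end{equation}
Ladders and transverse morphisms form a simplicial $\infty$-category $\Lad_\bullet$.

An object of $\Lin_n$ is a chain $X_0\to\dots\to X_n$ of admissible morphisms, together with vector bundles $E_{ik}$ on $X_i$ and sequences \eqref{exact}, organized as in Waldhausen's $S_\bullet$-construction. Equivalently, one gives the bundles $E_{in}$, with $E_{nn}=0$, and locally split injections $E_{i+1,n}|_{X_i}\to E_{in}$. Morphisms are base changes along maps to $X_n$. Forgetting the $Y_i$ is a simplicial functor $\rho:\Lad_\bullet\to\Lin_\bullet$.

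A coherent excess formula should consist of twisted direct images $K(X_0)\to\dots\to K(X_n)$, depending only on the object of $\Lin_n$, and of homotopies making the maps $g_i^*$ a natural transformation. To make this precise, let $\cM_n\to[1]$ be the following Cartesian fibration. Its fibres over $0$ and $1$ are the presheaves of spectra on $\Lad_n$ and on $\Lin_n$. A morphism from $P$ over $0$ to $Q$ over $1$ is a map $P\to\rho^*Q$. The $\cM_n$ form a cosimplicial $\infty$-category.

\begin{D}\label{coherent}
A \emph{coherent excess formula} is a map of cosimplicial $\infty$-categories
\[
\Phi_n:[n]\times[1]\longrightarrow\cM_n\qquad(n\ge0)
\]
over $[1]$, extending the following two data.
\begin{itemize}
\item The restriction to $[n]\times\{0\}$ is the diagram of direct images $K(Y_0)\to\dots\to K(Y_n)$.
\item The arrow $\Phi_0$ is $g_0^*:K(Y_0)\to K(X_0)$.
\end{itemize}
\end{D}

Thus $\Phi_1$ is a natural map $T_{(f',E)}:K(X)\to K(X')$ together with a natural homotopy $T_{(f',E)}\,g'^*\simeq g^*f_*$. Next, $\Phi_2$ is a composition law for the maps $T$ together with its compatibility with these homotopies. The remaining $\Phi_n$ are the higher associativities. No normalization is imposed.

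\begin{T}\label{main}
The homotopies $\Psi_\cE$ have the following properties.
\begin{enumerate}
\item[(a)] \textsc{Base change.} They form a homotopy between maps of presheaves on $\Lad_1$.
\item[(b)] \textsc{Projection formula.} Each $\Psi_\cE$ is a homotopy of $K(Y')$-module maps.
\item[(c)] \textsc{Normalization.}
\begin{enumerate}
\item[(c1)] If $j$ is an isomorphism, then $\Psi_\cE$ is the base change isomorphism.
\item[(c2)] Suppose $f$ is the zero locus of a map $L\to\cO_{Y'}$ with $L$ a line bundle, and $f'=\id$. On classes $f^*z$, the homotopy $\Psi_\cE$ is induced by the isomorphism $g^*f_*f^*z\simeq(\cO\oplus E[1])\otimes g^*z$ coming from the Koszul complex.
\end{enumerate}
\item[(d)] \textsc{Composition.} For a ladder $X_0\xrightarrow{e'}X_1\xrightarrow{f'}X_2$, $Y_0\xrightarrow{e}Y_1\xrightarrow{f}Y_2$, the homotopy $\Psi_{02}$ of the outer square is naturally homotopic to the composite
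\begin{align*}
f'_*e'_*(\lam(E_{02})\otimes g_0^*x)
&\simeq f'_*\bigl(\lam(E_{12})\otimes e'_*(\lam(E_{01})\otimes g_0^*x)\bigr)\\
&\simeq f'_*\bigl(\lam(E_{12})\otimes g_1^*e_*x\bigr)\ \simeq\ g_2^*f_*e_*x
\end{align*}
of the Whitney homotopy, $\Psi_{01}$ and $\Psi_{12}$. The analogous statement holds for two squares placed side by side (Proposition \ref{horizontal}).
\end{enumerate}
They are unique in each of the following senses.
\begin{enumerate}
\item[(I)] The space of coherent excess formulas is contractible. In degree one the coherent formula consists of $T_{(f',E)}=f'_*(\lam(E)\otimes-)$ and $\Psi$. In degree two it consists of the Whitney homotopy and \textup{(d)}.
\item[(II)] Consider homotopies as in \textup{(a)}, equipped with a natural identification with the tautological homotopy of Example \ref{split}. The space of these is contractible.
\item[(III)] The induced isomorphisms of additive functors $V(Y)\to V(X')$ are the only family satisfying \textup{(a)}, \textup{(c)} and the vertical part of \textup{(d)}. This remains true for families defined only on classical projective squares, both with signs and modulo signs.
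\end{enumerate}
\end{T}

Here ``modulo signs'' means that $K_1$ is divided by $\{-1\}\cdot K_0$.

Properties (a), (b) and (c1) follow from the corresponding properties of the filtration and of the additivity homotopy. In (c2), the map $g'$ gives a null-homotopy of $E=g^*L\to\cO_X$. This identifies $j$ with the zero section of $\VV_X(E[1])$, and $(f^*z)|_W$ with $p^*g^*z$. So (c2) is a case of Example \ref{split}. The other assertions are proved in Sections 5--7.

\begin{Cor}\label{tor}
On classical projective squares, the isomorphism of \cite{Er} is the reduction modulo signs of the isomorphism given by the truncation filtration of $\cO_{X'}\otimes^{L}_{\cO_{Y'}}\cO_Y$.
\end{Cor}
\begin{proof}
Eriksson's isomorphism satisfies (a), (c) and (d) modulo signs \cite[\S\S3--8]{Er}, so it is the reduction of $\Psi$. For classical $X$, the $n$th graded piece of $F^\bullet(j)$ lies in degree $n$. Hence $F^n(j)=\tau_{\ge n}\cO_W$.
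\end{proof}

\begin{remark}
The theorem and its proof are unchanged if ``stack'' is read as derived scheme or as derived algebraic space.

They are also unchanged if ``admissible'' is read as representable, proper and quasi-smooth. Only Lemma \ref{adm} needs comment. Properness and representability depend only on truncations. Perfectness and Tor-amplitude of a cotangent complex can be tested after restriction along a thickening. Finally, in (i) the complex $j^*L_h$ is the fibre of $L_{hj}\to E[2]$.

Apart from (b) and (III), we use only the additivity of $K$. The other assertions therefore hold for any additive invariant with values in spectra, such as nonconnective $K$-theory or $\mathrm{THH}$.
\end{remark}

\section{The case of spectra, uniqueness}

We first define two functors with values in $\Lad_n$.

To an object of $\Lin_n$ we attach the ladder with $Y_i=\VV_{X_i}(E_{in}[1])$ and with the zero sections as the maps $g_i$. Here $W_{ik}=\VV_{X_i}(E_{ik}[1])$, so this is a ladder by Lemma \ref{adm}. We obtain a functor $\sigma:\Lin_n\to\Lad_n$ with $\rho\sigma\simeq\id$, which extends Example \ref{split}.

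To a ladder $\cE$ we attach the ladder $M\cE$ formed by the thickenings
\[
X_i\times\PP^1\longrightarrow M(j_{in})\qquad(0\le i\le n)
\]
of Proposition \ref{deform}. To see that it is a ladder, note that the arrow $j_{ik}$ is the fibre product of the arrows $j_{in}$ and $\id_{X_k}$ over $j_{kn}$. Hence
\[
M(j_{in})\times_{M(j_{kn})}(X_k\times\PP^1)=M(j_{ik}).
\]
The right-hand side is a thickening of $X_i\times\PP^1$, so Lemma \ref{adm} applies. Since $M(j)$ commutes with base change, $M$ is an endofunctor of $\Lad_n$.

The fibre of $M\cE$ over $0$ is the ladder $\cE_0=(X_i\to W_{in})_i$, and its fibre over $\infty$ is $\sigma\rho\cE$. So there are transverse morphisms, natural in $\cE$,
\begin{equation}\label{zigzag}
\cE\longleftarrow\cE_0\longrightarrow M\cE\longleftarrow\sigma\rho\cE.
\end{equation}
On the stack $X_n$ they induce $\id$, $0$ and $\infty$ respectively. Let $\pi$ be the composite $M(j_{0n})\to W_{0n}\to Y_0$. It restricts over $0$ to the projection $W_{0n}\to Y_0$, and over $\infty$ to $g_0p$.

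Let $\Op_n$ be the space of maps $K(Y_0)\to K(X_n)$ of presheaves of spectra on $\Lad_n$. Let $\Op_n^{\mathrm{lin}}$ be the space of maps $K(X_0)\to K(X_n)$ of presheaves on $\Lin_n$. Define
\begin{align*}
r&:\Op^{\mathrm{lin}}_n\to\Op_n,& r(T)&=\rho^*T\circ g_0^*,\\
s&:\Op_n\to\Op_n^{\mathrm{lin}},& s(\phi)&=\sigma^*\phi\circ p^*.
\end{align*}

\begin{T}[Rigidity]\label{rigid}
For every $n\ge0$, the maps $r$ and $s$ are mutually inverse equivalences.
\end{T}
\begin{proof}
We have $sr\simeq\id$, because $\rho\sigma\simeq\id$ and $p$ is a retraction of the zero section.

For $\phi\in\Op_n$ put
\[
H(\phi)_\cE=\phi_{M\cE}\circ\pi^*:K(Y_0)\longrightarrow K(X_n\times\PP^1).
\]
This defines a map $H$ from $\Op_n$ to the space of maps of presheaves $K(Y_0)\to K(X_n\times\PP^1)$. Naturality of $\phi$ along the first two arrows of \eqref{zigzag} gives $0^*H(\phi)\simeq\phi$. Naturality along the third gives $\infty^*H(\phi)\simeq rs(\phi)$.

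Both homotopies are functorial in $\phi$, since \eqref{zigzag} consists of natural transformations of endofunctors of $\Lad_n$. By Lemma \ref{P1} we get $\id\simeq0^*H\simeq\infty^*H\simeq rs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(II)}]
The two sides of the formula are points $\alpha,\beta$ of $\Op_1$, and the tautological homotopy is a path from $s\alpha$ to $s\beta$. The space in question is the fibre, over this path, of the map that $s$ induces on path spaces. That map is an equivalence by Theorem \ref{rigid}.
\end{proof}

\section{The case of spectra, composition and existence}

\begin{Prop}\label{vertical}
The vertical composition property \textup{(d)} holds.
\end{Prop}
\begin{proof}
We have to compare two paths in $\Op_2$. By Theorem \ref{rigid} it suffices to compare their images under $s$. So we take $Y_i=\VV_{X_i}(E_{i2}[1])$ and $x=p^*y$.

The homotopy $\Psi_{02}$ is tautological by Example \ref{split}. So is $\Psi_{01}$, because $j_{01}$ is the zero section of $\VV_{X_0}(E_{01}[1])$ and the restriction of $x$ comes from $X_0$.

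It remains to identify $\Psi_{12}$. The base change of $j_{12}:X_1\to Y_1$ along $e$ is the thickening $\iota:\VV_{X_0}(E_{01}[1])\to\VV_{X_0}(E_{02}[1])$. By base change for $F^\bullet$ and the projection formula, the filtration defining $\Psi_{12}$ is
\[
f_*\bigl(F^\bullet(j_{12})\otimes e_*p^*y\bigr)=f'_*e'_*\bigl(p_*F^\bullet(\iota)\otimes y\bigr),
\]
compatibly with graded pieces. This is the direct image of the filtration of Example \ref{whitney}. Thus $\Psi_{12}$ is inverse to the Whitney homotopy, and the composite in (d) is tautological. All these identifications are natural on $\Lin_2$.
\end{proof}

\begin{Prop}\label{horizontal}
Consider two excess squares
\[
\xymatrix{X\ar[r]^{a'}\ar[d]_{f'}\ar@{}[dr]|{\cE_1}&X_1\ar[r]^{g'}\ar[d]\ar@{}[dr]|{\cE_2}&Y\ar[d]^f\\X'\ar[r]_a&X_1'\ar[r]_g&Y'}
\]
with excess bundles $E_1$ and $E_2$. The outer square $\cE$ is an excess square, and there is an exact sequence $0\to a'^*E_2\to E\to E_1\to0$. The homotopy $\Psi_\cE(x)$ is naturally homotopic to the composite of the Whitney homotopy, $\Psi_{\cE_1}(\lam(E_2)\otimes g'^*x)$ and $a^*\Psi_{\cE_2}(x)$.
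\end{Prop}
\begin{proof}
Pulling back the three vertical maps to $X'$ gives a chain of thickenings $X\to W_1\to W_2$ over $X'$. This proves the first two assertions.

Let $j_i:X\to W_i$ be the two thickenings of $X$, and consider the chain $X\times\PP^1\to M(j_1)\to M(j_2)$. The second arrow is an isomorphism on truncations. Restricted to $X\times\PP^1$, its cotangent complex is the fibre of the map between the two excess bundles, shifted by $2$. That map is surjective, since over $\PP^1\setminus\{\infty\}$ and over $\infty$ it is $E\to E_1$. So the second arrow is a thickening. By Lemma \ref{adm}(i) we get a pair of excess squares over $X'\times\PP^1$.

Use this pair in place of $M\cE$ in the proof of Theorem \ref{rigid}. That proof then shows that natural maps $K(Y)\to K(X')$ on pairs of squares form the same space as natural maps $K(X)\to K(X')$ on the data $(f',E\twoheadrightarrow E_1)$. We may therefore take the chain to be
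\[
X\to\VV_X(E_1[1])\to\VV_X(E[1])
\]
and take $x=p^*y$. Now $\Psi_\cE$ and $\Psi_{\cE_1}$ are tautological, and $\Psi_{\cE_2}$ is given by the filtration of Example \ref{whitney}. We conclude as in Proposition \ref{vertical}.
\end{proof}

We turn to the higher coherences. For $n\ge1$ put $P_n=(\partial\Delta^n\times\Delta^1)\cup(\Delta^n\times\{0\})$.

\begin{TL}\label{prism}
Let $\cM$ be an $\infty$-category and $\Phi:P_n\to\cM$ a diagram. Let $u:a\to b$ be the image of $\{0\}\times\Delta^1$, and put $c=\Phi(n,1)$. Suppose that $u^*:\Map(b,c)\to\Map(a,c)$ is an equivalence. Then the space of extensions of $\Phi$ to $\Delta^n\times\Delta^1$ is contractible.
\end{TL}
\begin{proof}
The prism is obtained from $P_n$ by successively filling horns $\Lambda^{n+1}_n,\dots,\Lambda^{n+1}_1,\Lambda_0^{n+1}$. The inner horns have contractible spaces of fillers.

The last horn has initial edge $u$ and final vertex $c$. To fill it is to lift a simplex $\Delta^{n-1}\to\cM_{a/}$ along the left fibration $\cM_{u/}\to\cM_{a/}$, the lift being given on $\partial\Delta^{n-1}$. For a left fibration, such lifts are the null-homotopies of a map from $\partial\Delta^{n-1}$ to the fibre over the last vertex. That fibre is a homotopy fibre of $u^*$ (compare \cite[Proposition 2.4.4.3]{HTT}), so it is contractible.
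\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(I)}]
The space of coherent formulas is the limit of the tower of spaces of partial formulas $(\Phi_0,\dots,\Phi_n)$. The bottom space is a point. Fix $n\ge1$ and $(\Phi_0,\dots,\Phi_{n-1})$. We show that the space of choices of $\Phi_n$ is contractible.

The cofaces and the direct image diagram prescribe $\Phi_n$ on $P_n$. The codegeneracies prescribe its image in the matching object
\[
\cM'=\lim_{[n]\twoheadrightarrow[k],\ k<n}\cM_k.
\]
By the usual Reedy induction \cite[\S A.2.9]{HTT}, the space of choices is the space of diagonal fillers in the square
\[
\xymatrix{P_n\ar[r]\ar[d]&\cM_n\ar[d]\\ \Delta^n\times\Delta^1\ar[r]&\cM'.}
\]

Let $[n]\twoheadrightarrow[k]$ be any surjection, possibly the identity. For the resulting diagram $P_n\to\cM_k$, the edge $u$ is $g_0^*:K(Y_0)\to K(X_0)$ and the vertex $c$ is $K(X_k)$. So $u^*$ is the map $r:\Op_k^{\mathrm{lin}}\to\Op_k$, which is an equivalence by Theorem \ref{rigid}.

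By Lemma \ref{prism}, the space of extensions to the prism is contractible in $\cM_n$ and in each $\cM_k$. Passing to the limit, it is contractible in $\cM'$. The space of diagonal fillers is thus a fibre of a map between contractible spaces, and it is contractible. Hence so is the limit of the tower.

Now stop the same induction at $n=2$ and ignore the codegeneracies. It shows that the pairs $(\Phi_1,\Phi_2)$ compatible with the cofaces also form a contractible space. Section \ref{explicit} and Proposition \ref{vertical} provide a point of this space. The coherent formula therefore restricts to that point.
\end{proof}

Evaluating $\Phi_3$ on constant chains $X=X=X=X$ shows in particular that the Whitney homotopy is associative for flags of subbundles. Together with Example \ref{whitney}, this gives the signed multiplicativity of $\lam$ asked for in \cite[Example 1]{Er}.

\section{The case of the virtual category, uniqueness with signs}

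We prove Theorem \ref{main}(III). An automorphism of an additive functor $V(Y)\to V(X')$ is the same as a homomorphism $K_0(Y)\to K_1(X')$. Two families of isomorphisms therefore differ by homomorphisms
\[
\delta_\cE:K_0(Y)\to K_1(X').
\]
If both families satisfy the conditions, then $\delta$ has the following properties.
\begin{itemize}
\item It commutes with pullback along transverse morphisms.
\item It vanishes in the situation of (c1), and on $f^*K_0(Y')$ in the situation of (c2).
\item For a ladder of length two,
\begin{equation}\label{derivation}
\delta_{02}(x)=\delta_{12}(e_*x)+f'_*\bigl(\lam(E_{12})\cdot\delta_{01}(x)\bigr).
\end{equation}
\end{itemize}
We must show that $\delta=0$. By \eqref{derivation}, $\delta$ vanishes on a composite square if it vanishes on each of the factors. We will also use that pullback to a flag bundle is injective on $K_1$, the direct image being a retraction. Decomposing $X$ into finitely many open and closed pieces lets us assume that ranks are constant when we form flag bundles.

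\subsection*{All excess squares}
Restrict the class $\delta_{M\cE}(\pi^*x)\in K_1(X'\times\PP^1)$ to $0$ and to $\infty$. By \eqref{zigzag} and Lemma \ref{P1},
\begin{equation}\label{reduce}
\delta_\cE(x)=\delta_{\sigma(f',E)}(p^*g'^*x).
\end{equation}

Suppose first that $f'=\id$ and $\rk E=1$. Then $\sigma(\id,E)$ has a transverse morphism to the square in which $f=g$ is the zero section of $\VV_X(E)$ and $f'=g'=\id$. This morphism induces $p$ on the stacks $Y$. Every class on $X$ extends to $\VV_X(E)$, so (c2) and \eqref{reduce} give $\delta_\cE=0$.

Next consider $\sigma(\id,E)$ for any $E$. After pulling back to a flag bundle, $E$ has a complete flag. Applying $\sigma$ to the flag writes the square as a composite of squares of the kind just treated. So $\delta$ vanishes on it.

Finally, $\sigma(f',E)$ is the composite of $\sigma(\id_X,E)$ and $\sigma(f',0)$, and the latter falls under (c1). By \eqref{reduce}, $\delta=0$ on all excess squares.

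\subsection*{Classical projective squares}
Now $\delta$ is defined only on classical projective squares, so \eqref{reduce} is not available. We adapt the argument of \cite[\S5]{Er}. All stacks below are projective over stacks of the given class, and so belong to it \cite[Lemma 2.3]{Er}.

Factor $f$ as a regular immersion followed by a projective bundle. The base change of the immersion is again regular, because $f'$ is lci. By \eqref{derivation} and (c1), we may assume that $f$ and $f'$ are regular immersions. Let $N$ and $N'\subset g'^*N$ be their normal bundles.

Let $B$ be the blow-up of $Y'\times\PP^1$ along $Y\times\infty$, and $B'$ the blow-up of $X'\times\PP^1$ along $X\times\infty$. We recall their geometry from \cite[Chapter 5 and B.6]{Fu}. The regular immersions $X\times\PP^1\to B'$ and $Y\times\PP^1\to B$ form a classical projective square $\mathcal B$, whose fibre over $0$ is $\cE$. The fibre of $B'$ over $\infty$ is a sum of Cartier divisors $P'+Q'$. Here $P'=\PP(N'\oplus1)$, and $Q'$ is disjoint from $X\times\PP^1$. The zero sections $X\to P'$ and $Y\to\PP(N\oplus1)$ form a square $\cE_\infty$. The inclusions of $\cE$ and $\cE_\infty$ in $\mathcal B$ are transverse, since in each case we restrict to Cartier divisors that cut out Cartier divisors on $X\times\PP^1$ and $Y\times\PP^1$.

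Put $\Delta=\delta_{\mathcal B}(\mathrm{pr}^*x)\in K_1(B')$. It restricts to $\delta_\cE(x)$ on the fibre $B'_0=X'$, and to $\delta_{\cE_\infty}(x)$ on $P'$. It restricts to zero on $Q'$, because the square with $X=Y=\emptyset$ and $X'=Y'=Q'$ maps transversally to $\mathcal B$.

The linear equivalence $B'_0\sim P'+Q'$ gives
\[
[\cO_{B'_0}]=[\cO_{P'}]+[\cO(-P')]\,[\cO_{Q'}]\qquad\text{in }K_0(B').
\]
Multiply by $\Delta$ and push forward along the projective lci morphism $B'\to X'$. This shows that $\delta_\cE(x)$ is the direct image of $\delta_{\cE_\infty}(x)$. It remains to treat $\cE_\infty$.

Pull back both projective completions to the flag bundle of $g'^*N/N'$ over $X$. This is a transverse base change, and it is injective on $K_1(P')$. So we may assume that $X=Y$ and that there is a flag $N'=N_0\subset\dots\subset N_m=N$ with steps of rank one.

Put $R_k=\PP(N_k\oplus1)$. Then $\cE_\infty$ is the composite of the squares obtained by restricting the chain $Y\to R_0\to\dots\to R_m$ to $R_0$. The first of these falls under (c1). Each of the others has $f'=\id$, and $f$ the inclusion of the Cartier divisor $R_{k-1}\subset R_k$. The restriction $K_0(R_k)\to K_0(R_{k-1})$ is surjective by the projective bundle formula \cite[Lemma 2.2]{Er}. So $\delta$ vanishes on these squares by (c2), and hence on $\cE_\infty$.

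The argument uses only pullbacks, direct images and the $K_0$-module structure. It therefore applies equally to $K_1/\{-1\}K_0$. This completes the proof of Theorem \ref{main}. \qed

\begin{remark}\label{sharp}
Neither half of (c) can be dropped from (III). On classical projective squares, choose $u\in K_1(S)$ and modify $\Psi$ by
\[
\delta_\cE(x)=u\cdot f'_*\bigl(d\cdot\lam(E)\cdot g'^*x\bigr),\qquad d=\rk E\quad\text{or}\quad d=\rk L_{f'}.
\]
Both functions $d$ are stable under transverse base change and additive under composition. So (a), (b) and \eqref{derivation} are preserved.

The first choice preserves (c1). If $u\ne0$, it violates (c2) for the self-intersection of a divisor $\PP^1_S$ with conormal bundle $\cO(-1)$.

The second choice preserves (c2). It changes the isomorphism by $u$ when $f=f'$ is $\PP^1_S\to S$, $g=\id$ and $x=1$. In \cite{Er}, condition (c1) is not among the axioms and is presented as a consequence of them (Proposition 7.1 there). The example shows that it has to be imposed. With signs this is so already for $S=\Spec\mathbb Z$ and $u=-1$. Modulo signs it is so for $S=\Spec\mathbb Q$ and $u=2$.
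\end{remark}

\appendix
\section{Deformation of a thickening to its normal cone}

The construction below is a special case of that of \cite{He,HKR}. For thickenings the proofs are short, so we include them.

\begin{Prop}\label{deform}
To a thickening $j:X\to W$ with excess bundle $E$ one can attach a stack $M(j)$, affine over $W\times\PP^1$, and a filtration $\cO_W=F^0(j)\leftarrow F^1(j)\leftarrow\cdots$, with the following properties.
\begin{enumerate}
\item The stack $M(j)$ is functorial for commutative squares. It takes fibre products of arrows to fibre products, and in particular commutes with base change in $W$. We have $M(\id_X)=X\times\PP^1$, and the induced map $X\times\PP^1\to M(j)$ is a thickening.
\item Functorially in $j$, this thickening restricts to $j$ over every point of $\PP^1\setminus\{\infty\}$, and to the zero section of $\VV_X(E[1])$ over $\infty$. The map $\VV_X(E[1])\to W$ is $jp$.
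\item The filtration commutes with base change in $W$. We have $F^n/F^{n+1}=j_*\Sym^n(E[1])$, and $F^n=0$ for $n>\rk E$. If $j$ is the zero section of $\VV_X(E[1])$, then $F^n=\bigoplus_{i\ge n}\Sym^i(E[1])$.
\end{enumerate}
\end{Prop}

\begin{proof}
\emph{Local form.} We claim that, locally on $W$, the map $j$ is a base change of the zero section of $\VV(\mathbb Z^m[1])$. We use two facts from \cite[\S25.3.6]{SAG} about a map of animated rings $A\to A'$ with fibre $I$. If $I$ is $k$-connective with $k\ge0$, then $\pi_{k+1}L_{A'/A}=\pi_k(A'\otimes_AI)$. If the map is bijective on $\pi_0$ and $L_{A'/A}=0$, then it is an equivalence.

Let $W=\Spec A$ and $X=\Spec A'$, with $E$ free of rank $m$. The first fact gives $\pi_0I=0$, and then $\pi_1I=\pi_0E$. A basis of $E$ therefore defines a map
\[
A\otimes_{\Sym(\mathbb Z^m[1])}\mathbb Z\longrightarrow A'.
\]
It is bijective on $\pi_0$ and its cotangent complex vanishes. By the second fact it is an equivalence, which proves the claim.

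\emph{The deformation.} Let $\Theta=[\mathbb A^1/\mathbb G_m]$, with its universal map $\cL\to\cO$ from a line bundle. For an affine derived scheme $U\to\Theta$, let $U_0\to U$ be the zero locus of this map. For any morphism $j:X\to W$ define a sheaf over $\Theta$ by
\[
\mathcal D(j)(U)=W(U)\times_{W(U_0)}X(U_0).
\]
It is functorial in $j$ and commutes with fibre products of arrows, and $\mathcal D(\id_X)=X\times\Theta$. Over the open point of $\Theta$ we have $U_0=\emptyset$, so the fibre is $W$.

If $U$ maps to $B\mathbb G_m\subset\Theta$, then $U_0$ is the trivial square-zero extension of $U$ by $\cL[1]$. A $U$-point of $\mathcal D(j)$ is then a point $x:U\to X$ together with a map $x^*L_j\to\cL[1]$. For a thickening this gives, functorially in $j$,
\begin{equation}\label{special}
\mathcal D(j)|_{B\mathbb G_m}=\VV_{X\times B\mathbb G_m}(E[1]\otimes\cL^{-1}),
\end{equation}
and this stack maps to $W$ through $X$.

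Suppose $j$ is the zero section of $\VV_X(E[1])$. A $U$-point is then a point $x:U\to X$, a map $x^*E[1]\to\cO_U$, and a null-homotopy of its composite with $\cO_U\to\cO_{U_0}$. The last two data amount to a map $x^*E[1]\to\cL$. Thus
\begin{equation}\label{model}
\mathcal D(j)=\VV_{X\times\Theta}(E[1]\otimes\cL^{-1}),
\end{equation}
and $X\times\Theta\to\mathcal D(j)$ is the zero section.

By the local form, base change and descent, it follows for every thickening that $\mathcal D(j)$ is affine over $W\times\Theta$ and that $X\times\Theta\to\mathcal D(j)$ is a thickening. Let $M(j)$ be the pullback of $\mathcal D(j)$ along the map $\PP^1\to\Theta$ given by $\cO(-\infty)\to\cO$. Trivialize $\cO(-\infty)$ at $\infty$ by the standard coordinate. This proves (1) and (2).

\emph{The filtration.} Let $F^n(j)$ be the direct image of $\cL^n$ along $\mathcal D(j)\to W$, with transition maps induced by $\cL\to\cO$. It commutes with base change, because $\mathcal D(j)\to W\times\Theta$ is affine and direct image along $W\times\Theta\to W$ takes the weight zero part of a graded module. Its graded pieces are read off from \eqref{special}.

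The global sections of $\cL^k$ on $\Theta$ are the constants for $k\le0$, and zero for $k>0$. So in the situation of \eqref{model} we get $F^n=\bigoplus_{i\ge n}\Sym^i(E[1])$. By the local form, it follows in general that $\cO_W\to F^0$ is an equivalence and that $F^n=0$ for $n>\rk E$. This proves (3).
\end{proof}

\begin{thebibliography}{SGA6}
\bibitem[De]{De} P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. \textbf{67} (1987), 93--177.
\bibitem[DFJ]{DFJ} F.~D\'eglise, N.~Feld and F.~Jin, \emph{Homotopy coherent Gysin functoriality}, arXiv:2605.01855.
\bibitem[Er]{Er} D.~Eriksson, \emph{The excess formula in functorial form}, arXiv:1205.0266.
\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
\bibitem[FL]{FL} W.~Fulton and S.~Lang, \emph{Riemann--Roch algebra}, Springer, 1985.
\bibitem[He]{He} J.~Hekking, \emph{Graded algebras, projective spectra and blow-ups in derived algebraic geometry}, arXiv:2106.01270.
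\bibitem[HKR]{HKR} J.~Hekking, A.~A.~Khan and D.~Rydh, \emph{Deformation to the normal bundle and blow-ups via derived Weil restrictions}, arXiv:2511.19412.
\bibitem[KS]{KS} K.~Kato and T.~Saito, \emph{On the conductor formula of Bloch}, Publ. Math. IH\'ES \textbf{100} (2004), 5--151.
\bibitem[Kh1]{Kh1} A.~A.~Khan, \emph{Virtual excess intersection theory}, Ann. K-Theory \textbf{6} (2021), no.~3; arXiv:1909.13829.
\bibitem[Kh2]{Kh2} A.~A.~Khan, \emph{K-theory and G-theory of derived algebraic stacks}, arXiv:2012.07130.
\bibitem[KR]{KR} A.~Krishna and C.~Ravi, \emph{Algebraic K-theory of quotient stacks}, arXiv:1509.05147.
\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, version of 2017.
\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, version of 2018.
\bibitem[SGA6]{SGA6} P.~Berthelot, A.~Grothendieck and L.~Illusie, \emph{Th\'eorie des intersections et th\'eor\`eme de Riemann--Roch}, Lecture Notes in Math. \textbf{225}, Springer, 1971.
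\bibitem[Ta]{Ta} L.~Tang, \emph{The $\mathbf P^1$-motivic Gysin map}, arXiv:2604.24888.
\bibitem[Th]{Th} R.~W.~Thomason, \emph{Les K-groupes d'un sch\'ema \'eclat\'e et une formule d'intersection exc\'edentaire}, Invent. Math. \textbf{112} (1993), 195--215.
\end{thebibliography}

\end{document}
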